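\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{fact}{Fact}
\newtheorem{rmk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\TC}{\mathsf{I}}
\newcommand{\bs}{\beta_s}
\newcommand{\ls}{\lambda_s}
\newcommand{\ms}{\mu_s}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\nm}[1]{\|#1\|}

\begin{document}

\title{Entropy Power Inequalities for Subset Sums\\ without Independence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The entropy power inequality of Madiman and Barron for subset sums is extended
from independent random vectors to random vectors with an arbitrary joint
distribution. The price of dependence is a factor determined by the total
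correlation per dimension. It equals one under independence, and its order is
optimal for both weak and strong dependence. By duality, subset sum inequalities
are obtained for R\'enyi entropies. These give the fractional Young inequality
conjectured by Bobkov, Madiman and Wang with a constant that is correct to first
order near exponent one. For leave-one-out sets with a common exponent, the
exponents for which that inequality holds with a finite constant are determined;
in particular, the conjecture is false for large exponents.
\end{abstract}

\section{Introduction}
\label{sec:intro}

\IEEEPARstart{L}{et} $X=(X_1,\ldots,X_n)$ be a family of random vectors in
$\R^d$ with finite second moments. For $s\subset[n]=\{1,\ldots,n\}$, put
$X_s=(X_i)_{i\in s}$ and $T_s=\sum_{i\in s}X_i$, and let $T=T_{[n]}$. Write $h$
for differential entropy, with value $-\infty$ when there is no density, and
$\cN=e^{2h/d}$ for entropy power. Nonnegative weights $\bs$ on a collection
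$\cC$ of nonempty subsets of $[n]$ form a \emph{fractional packing} if
$\sum_{s\ni i}\bs\le1$ for every $i$, and a \emph{fractional partition} if all
these sums equal 1. When the $X_i$ are independent, every fractional packing
satisfies
\begin{equation}\label{mb}
\cN(T)\ \ge\ \sum_{s\in\cC}\bs\,\cN(T_s).
\end{equation}
For singletons this is due to Shannon \cite{Sha48} and Stam \cite{Sta59}, and
for the sets of size $n-1$ to Artstein, Ball, Barthe and Naor \cite{ABBN04}.
Madiman and Barron \cite{MB07} proved it for any collection, with $\bs$ the
reciprocal of the maximum degree, and Madiman and Ghassemi \cite{MG19} deduced
it for all weights.

Our main result removes the hypothesis of independence. Let
\[
\TC=\TC(X)=D\big(P_X\,\big\|\,P_{X_1}\otimes\cdots\otimes P_{X_n}\big)
\]
be the total correlation. We show that, whatever the joint distribution,
\begin{equation}\label{main}
\cN(T)\ \ge\ \exp\bigg\{-c_n\sqrt{\frac{\TC}{d}}-\frac{2\,\TC}{d}\bigg\}
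\sum_{s\in\cC}\bs\,\cN(T_s),
\end{equation}
where $c_n$ depends on $n$ alone. Three points deserve mention.
\begin{enumerate}
\item Independence means $\TC=0$, so \eqref{main} contains \eqref{mb} with no
loss. In high dimensions, \eqref{mb} survives up to a factor $1-o(1)$ as soon as
$\TC=o(d)$.
\item The square root cannot be replaced by a function of smaller order at 0,
and the coefficient 2 cannot be lowered (Remark~\ref{rmk:opt}).
\item For exchangeable summands, the sets of size $n-1$ give an approximate
monotonicity of entropy:
\[
h\Big(\frac{X_1+\cdots+X_n}{\sqrt n}\Big)\ \ge\
h\Big(\frac{X_1+\cdots+X_{n-1}}{\sqrt{n-1}}\Big)-\frac{c_n}{2}\sqrt{d\,\TC}-\TC .
\]
\end{enumerate}

Entropy power inequalities for dependent summands go back to Takano
\cite{Tak96}, Johnson \cite{Joh04} and Rioul \cite{Rio11}. The closest recent
work is that of Madiman, Melbourne and Roberto \cite{MMR25}, where the
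correction is an integral of Fisher information terms along the heat flow.
Couplings under a mutual information constraint are studied by Aras and
Courtade \cite{AC22}. When the sets in $\cC$ are disjoint, a sharp inequality of
the type \eqref{main} follows from the sharp Young inequality \cite{Bec75,BL76}
by entropic duality \cite{CC09,CL10}. We know of no earlier bound of this type
for overlapping sets. The obstacle is that the variance drop lemma, on which
\cite{ABBN04} and \cite{MB07} rely, fails without independence.

The corresponding Young inequality for overlapping sets is a conjecture of
Bobkov, Madiman and Wang \cite{BMW11}. Let $1/p+1/p'=1$ and
$C_p^2=p^{1/p}/p'^{\,1/p'}$. For probability densities $f_i$ on $\R^d$, let
$f_s$ be the convolution of the $f_i$ with $i\in s$. The conjecture states that
for a fractional partition, and exponents in $(1,\infty)$ with
$\sum_s\bs/p_s'=1/r'$,
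\begin{equation}\label{bmw}
\nm{f_{[n]}}_r\ \le\ C_r^{-d}\prod_{s\in\cC}
\big(C_{p_s}^d\,\nm{f_s}_{p_s}\big)^{\bs}.
\end{equation}
It was proved in \cite{BMW11} when $r\ge2$ and all $p_s\le2$. That range stays
away from the limit $r\to1$, in which \eqref{bmw} becomes \eqref{mb}. (The
reverse inequality proposed in \cite{BMW11} for exponents below 1 is known to
fail, by \cite{FMMZ16}.) We prove \eqref{bmw} near $r=1$ up to a factor
$\exp\{O(d(r-1)^2)\}$, which is small enough to leave the limit \eqref{mb}
intact. For the sets of size $n-1\ge2$ with a common exponent $p$, we prove that
\eqref{bmw} holds with some finite constant if and only if $p\le2$. We do not
obtain the exact constant of \eqref{bmw} for $1<r<2$.

\vspace{.15in}
\noindent{\bf Outline of our development.}
\vspace{.1in}

We do not try to prove a Fisher information inequality for the given joint law.
Instead we add a penalty for dependence to the entropy deficit and, at each
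level of added Gaussian noise, minimize over all joint laws. At a minimizer the
second derivative is nonnegative, and this turns out to be an approximate
variance drop lemma (Section~\ref{sec:tools}). It yields a Fisher information
inequality at the minimizer (Section~\ref{sec:fii}). Hence the minimum decreases
as noise is added, and it may be bounded by its Gaussian limit
(Section~\ref{sec:ent}). Section~\ref{sec:epi} converts this into \eqref{main},
and Sections~\ref{sec:renyi} and \ref{sec:range} treat \eqref{bmw}.

The heat flow and the passage from entropies to entropy powers follow
\cite{MB07}. Multiplicative perturbation of an extremal distribution is a
familiar device, used for example by Gohari and Anantharam \cite{GA12}; second
order conditions at an optimizer also drive the recent work \cite{QX26}. For
independent summands, Lau, Nair and Ng \cite{LNN23} derived the generalized Stam
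inequality by perturbing a mutual information inequality.

\vspace{.15in}
\noindent{\bf Form of the inequalities.}
\vspace{.1in}

For a fractional partition and $\TC<\infty$, the natural measure of dependence is
\begin{equation}\label{gamma}
\Gamma=\TC(X)-\sum_{s\in\cC}\bs\,\TC(X_s)\ \le\ \TC .
\end{equation}
If $X$ takes finitely many values and $H$ is discrete entropy, then
$\Gamma=\sum_s\bs H(X_s)-H(X)$, the gap in the fractional Shearer inequality
\cite{MT10}. We bound the entropy deficit by a multiple of $\eps d+\Gamma/\eps$
for every small $\eps$. Optimizing $\eps$ gives \eqref{main}, and taking $\eps$
of order $r-1$ gives the R\'enyi inequalities.

\section{Dependence, Projections and Scores}
\label{sec:tools}

As in \cite{MB07}, call $\cC$ \emph{discriminating} if for all $i\ne j$ some
member of $\cC$ contains $i$ and omits $j$. Until further notice, $n\ge2$, the
collection $\cC$ is discriminating, and $\beta$ is a fractional partition with
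positive weights. Note that $\sum_s\bs\le n$. We set
\begin{equation}\label{consts}
\omega=\min_{s\in\cC}\bs,\qquad \delta=\frac{\omega}{2n},\qquad
b=\frac{24}{\delta},\qquad K=\frac{5000\,n^5}{\omega^2}.
\end{equation}
No attempt has been made to optimize these constants. In this section and the
next, $X$ takes finitely many values.

\begin{lem}[{\sc Comparison of dependence measures}]\label{lem:gap}
For every $s\in\cC$ we have $\omega\,I(X_s;X_{s^c})\le\Gamma$. Moreover
$\omega\,\TC\le(n-1)\Gamma$, so that
\[
\Lambda:=\Gamma-\delta\,\TC\quad\text{satisfies}\quad 0\le\Lambda\le\Gamma .
\]
\end{lem}

\begin{IEEEproof}
For any ordering of $[n]$, the chain rule gives
\[
\Gamma=\sum_{t\in\cC}\beta_t\Big[H(X_t)-\sum_{i\in t}H(X_i\mid X_j,\,j<i)\Big],
\]
and each bracket is nonnegative. If the indices of $s$ are placed last, the
bracket for $t=s$ equals $I(X_s;X_{s^c})$. This proves the first claim. Any
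$A\subset[n]$ with $|A|\ge2$ is split into two nonempty parts by some $s\in\cC$,
and
\[
\TC(X_A)=\TC(X_{A\cap s})+\TC(X_{A\setminus s})+I(X_{A\cap s};X_{A\setminus s}).
\]
The last term is at most $\Gamma/\omega$, and $n-1$ splittings reduce $[n]$ to
singletons.
\end{IEEEproof}

Write $\ip UV=E[U\cdot V]$ and $\nm U^2=\ip UU$. Let $P_s=E[\,\cdot\mid X_s]$
and $P_i=P_{\{i\}}$.

\begin{defn}
$X$ is \emph{$\eta$-stable} if every real mean zero function $\phi$ of $X$
satisfies
\begin{equation}\label{stable}
q(\phi):=(1-\delta)\nm\phi^2-\sum_s\bs\nm{P_s\phi}^2+\delta\sum_i\nm{P_i\phi}^2
\ \ge\ -\eta\nm\phi^2 .
\end{equation}
\end{defn}

Summing over coordinates extends \eqref{stable} to $\R^d$-valued functions. We
shall see that $q$ is the Hessian of $\Lambda$. The subtraction of $\delta\,\TC$
is responsible for the negative term in \eqref{vd1} below, which will be
essential.

\begin{lem}[{\sc Approximate variance drop}]\label{lem:vd}
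Let $X$ be $\eta$-stable with $\eta\le\omega/(16n)$, and let $\phi$ be an
$\R^d$-valued mean zero function of $X$. Put
\[
\phi_i=P_i\phi,\qquad g_s=\sum_{i\in s}\phi_i,\qquad
a_s=\sum_{i\notin s}\phi_i,\qquad \xi=\phi-\sum_i\phi_i .
\]
Then
\begin{align}
\sum_s\bs\nm{P_s\phi}^2&\le(1+9\eta)\nm\phi^2-\delta\nm\xi^2,\label{vd1}\\
\sum_s\bs|\ip{g_s}{a_s}|&\le(16n\eta/\omega)\nm\phi^2,\label{vd2}\\
\sum_s\bs\nm{P_sa_s}^2&\le4n\eta\nm\phi^2.\label{vd3}
\end{align}
\end{lem}

\begin{IEEEproof}
The quadratic form $M=q+\eta\nm\cdot^2$ is nonnegative on mean zero functions.
Let $f$ be a mean zero function of $X_i$, and put
$S(f)=\sum_{s\not\ni i}\bs\nm{P_sf}^2$. For $j\ne i$, some $s\in\cC$ contains
$j$ and omits $i$, so $\omega\nm{P_jf}^2\le S(f)$. Hence
$\delta\sum_{j\ne i}\nm{P_jf}^2\le S(f)/2$, and
\[
0\le M(f)=\eta\nm f^2-S(f)+\delta\sum_{j\ne i}\nm{P_jf}^2
\le\eta\nm f^2-\tfrac12S(f).
\]
It follows that
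\begin{equation}\label{single}
M(f)\le\eta\nm f^2,\qquad S(f)\le2\eta\nm f^2,\qquad
\delta\sum_{j\ne i}\nm{P_jf}^2\le\eta\nm f^2 .
\end{equation}

Now let $g$ be a mean zero function of $X_j$, where $j\ne i$. The sets
containing $i$ or $j$ have total weight $1+\omega_{ij}$ with
$\omega_{ij}\ge\omega$, and $\ip{P_sf}{P_sg}=\ip fg$ for each of them. So the
bilinear form of $M$ is
\[
M(f,g)=-(\omega_{ij}-\delta-\eta)\ip fg
-\sum_{s\not\ni i,j}\bs\ip{P_sf}{P_sg}+\delta\sum_{k\ne i,j}\ip{P_kf}{P_kg}.
\]
By \eqref{single} and Cauchy-Schwarz, the left side and the last two terms are
bounded in absolute value by $\eta$, $2\eta$ and $\eta$ times $\nm f\nm g$,
respectively. Since $\omega_{ij}-\delta-\eta\ge\omega/2$, we obtain
\[
|\ip fg|\le(8\eta/\omega)\nm f\nm g .
\]

Let $F=\sum_i\nm{\phi_i}^2$ and $O=\sum_{i\ne j}|\ip{\phi_i}{\phi_j}|$. Then
$O\le8n\eta F/\omega\le F/2$. From
$F=\ip\phi{\sum_i\phi_i}\le\nm\phi\sqrt{F+O}$ we get $F\le2\nm\phi^2$, and so
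$O\le(16n\eta/\omega)\nm\phi^2$. The left side of \eqref{vd2} is at most $O$,
which proves \eqref{vd2}. Next, $\nm\xi^2\le\nm\phi^2-F+O$, so \eqref{stable}
gives
\[
\nm\phi^2-\sum_s\bs\nm{P_s\phi}^2\ge\delta(\nm\phi^2-F)-\eta\nm\phi^2
\ge\delta\nm\xi^2-\delta O-\eta\nm\phi^2 .
\]
As $\delta O\le8\eta\nm\phi^2$, this is \eqref{vd1}. Finally, the left side of
\eqref{vd3} is at most $n\sum_jS(\phi_j)\le2n\eta F$.
\end{IEEEproof}

We turn to scores. Let $B$ be a standard Brownian motion in $\R^d$ independent
of $X$. Given $\tau>0$ and numbers $\ms\in(0,1]$, set
\begin{equation}\label{Y}
Y=T+B_\tau,\qquad Y_s=T_s+B_{\ms\tau}.
\end{equation}
These are finite Gaussian mixtures, whose score functions are smooth with
bounded derivatives. Let $\psi$ and $\rho_s$ be the scores of $Y$ and $Y_s$,
regarded as random vectors, and let $\tilde\rho_s$ be the score of $Y_s$
conditionally on $X_{s^c}$. The Fisher informations are $J(Y)=\nm\psi^2$,
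$J(Y_s)=\nm{\rho_s}^2$ and $J(Y_s|X_{s^c})=\nm{\tilde\rho_s}^2$. Define
\[
\Delta_s=\tilde\rho_s-\rho_s,\qquad \psi_0=E[\psi\mid X],\qquad
\chi_s=E[\psi\mid X,B_{\ms\tau}]-\psi_0 .
\]

\begin{lem}[{\sc Identities for scores}]\label{lem:score}
\begin{enumerate}
\item[(a)] $\ip{\Delta_s}{\rho_s}=0$, $\nm{\Delta_s}^2=J(Y_s|X_{s^c})-J(Y_s)$,
and $E[\tilde\rho_s\mid X_{s^c}]=0$.
\item[(b)] $J(Y)=\ip{\rho_s}\psi+\ip{\Delta_s}\psi$.
\item[(c)] $\nm{\chi_s}^2\le\ms\big(J(Y)-\nm{\psi_0}^2\big)$.
\end{enumerate}
\end{lem}

\begin{IEEEproof}
Let $G=-B_{\ms\tau}/(\ms\tau)$. Differentiating the Gaussian kernel shows that
$\rho_s=E[G\mid Y_s]$ and $\tilde\rho_s=E[G\mid Y_s,X_{s^c}]$, which gives (a).
The vector $\psi$ is a function of $Y_s$, $X_{s^c}$ and $B_\tau-B_{\ms\tau}$,
and this increment is independent of $(X,B_{\ms\tau})$. Therefore
$\ip{\tilde\rho_s}\psi=\ip G\psi$. Gaussian integration by parts identifies the
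latter as minus the mean divergence of the score function of $Y$, that is, as
$J(Y)$. This is (b). For (c), fix $X$ and expand $\psi$ in Hermite polynomials
of $B_\tau$. Conditioning on $B_{\ms\tau}$ preserves the orthogonality of
different degrees and multiplies the squared norm in degree $k$ by $\ms^k$.
\end{IEEEproof}

\section{A Fisher Information Inequality}
\label{sec:fii}

Fix $0<\eps\le1/2$ and numbers $\ls$ with
\begin{equation}\label{lam}
0<\ls\le1-\eps,\qquad \sum_s\bs\ls=1 .
\end{equation}
Put $u=1-\eps$, and take $\ms=\ls/u$ in \eqref{Y}. Thus each subset sum receives
slightly more than its share of the noise.

\begin{prop}\label{prop:fii}
If $X$ is $\eta$-stable with $\eta=\omega\eps/(45n^3)$, then
\begin{equation}\label{fii}
J(Y)\le\sum_s\bs\ms\Big\{\ls J(Y_s)+b\big[J(Y_s|X_{s^c})-J(Y_s)\big]\Big\}.
\end{equation}
\end{prop}

\begin{IEEEproof}
We apply Lemma~\ref{lem:vd} to $\phi=\psi_0$ and use its notation
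$g_s,a_s,\xi$. Set
\[
e_s=u(P_s\psi_0+\chi_s)-\ls\rho_s,\qquad
\mathcal E=\sum_s\bs\nm{e_s}^2,\qquad \Pi=\sum_s\bs\nm{P_sa_s}^2 .
\]
Since $\rho_s$ is a function of $(X_s,B_{\ms\tau})$, both $E[\rho_s\mid X]$ and
$E[e_s\mid X]$ are functions of $X_s$. In particular
$\ip{\rho_s}{P_s\psi_0+\chi_s}=\ip{\rho_s}\psi$. Expanding $\nm{e_s}^2$, we find
\[
\ls\ms J(Y_s)=\frac{\nm{e_s}^2}{u}+2\ls\ip{\rho_s}\psi
-u\nm{P_s\psi_0}^2-u\nm{\chi_s}^2 .
\]
Sum this with weights $\bs$, and use Lemma~\ref{lem:score}(b),(c) together with
$\sum_s\bs u\ms=1$. If $\mathcal D$ denotes the right side of \eqref{fii} minus
the left side, then
\[
\mathcal D\ge\mathcal E+\nm{\psi_0}^2-u\sum_s\bs\nm{P_s\psi_0}^2+\mathcal R,
\qquad
\mathcal R=\sum_s\bs\ls\big(b\nm{\Delta_s}^2-2\ip{\Delta_s}\psi\big),
\]
where we also used $\ms\ge\ls$. By \eqref{vd1} and $u\ge1/2$,
\begin{equation}\label{D1}
\mathcal D\ge\mathcal E+\frac\delta2\nm\xi^2+(\eps-9\eta)\nm{\psi_0}^2+\mathcal R .
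\end{equation}

It remains to bound $\mathcal R$, which would vanish under independence. As
$\Delta_s$ is a function of $(X,B_{\ms\tau})$, we may replace $\psi$ in
$\ip{\Delta_s}\psi$ by
\[
\psi_0+\chi_s=\frac{\ls}{u}\rho_s+a_s+z_s,\qquad
z_s=\frac{e_s}{u}+(\xi-P_s\xi)-P_sa_s .
\]
Since $a_s$ is a function of $X_{s^c}$, Lemma~\ref{lem:score}(a) gives
$\ip{\Delta_s}\psi=-\ip{\rho_s}{a_s}+\ip{\Delta_s}{z_s}$. Completing the square,
\begin{equation}\label{R1}
\mathcal R\ge-\frac1b\sum_s\bs\ls\nm{z_s}^2+2\sum_s\bs\ls\ip{\rho_s}{a_s}.
\end{equation}
We have $\nm{z_s}^2\le3(4\nm{e_s}^2+\nm\xi^2+\nm{P_sa_s}^2)$. So the first term
on the right of \eqref{R1} is at least
$-\frac\delta8(4\mathcal E+\nm\xi^2+\Pi)$. For the second term,
\begin{align*}
\ls\ip{\rho_s}{a_s}&=u\ip{\psi_0}{P_sa_s}-\ip{e_s}{P_sa_s}\\
&=u\big(\ip{g_s}{a_s}+\nm{P_sa_s}^2+\ip\xi{P_sa_s}\big)-\ip{e_s}{P_sa_s}\\
&\ge-|\ip{g_s}{a_s}|-(\nm\xi+\nm{e_s})\nm{P_sa_s}.
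\end{align*}
By \eqref{vd2}, Cauchy-Schwarz and $\sum_s\bs\le n$, the second term is
therefore at least
\[
-\frac{32n\eta}{\omega}\nm{\psi_0}^2-\frac\delta4\nm\xi^2-\frac{4n}\delta\Pi
-\frac{\mathcal E}2-2\Pi .
\]
Insert both bounds in \eqref{D1}. The coefficients of $\mathcal E$ and
$\nm\xi^2$ remain nonnegative, and $\Pi$ has coefficient at least
$-(3+8n^2/\omega)$. By \eqref{vd3},
\[
\mathcal D\ge\Big[\eps-\Big(9+12n+\frac{32n+32n^3}{\omega}\Big)\eta\Big]
\nm{\psi_0}^2
\ge\Big[\eps-\frac{45n^3}{\omega}\eta\Big]\nm{\psi_0}^2=0 .
\]
\end{IEEEproof}

\begin{rmk}
All the errors in this proof are multiples of $\nm{\psi_0}^2$, rather than of
$J(Y)$, and so is the gain from the extra noise. They therefore cancel at each
$\tau$, and nothing accumulates when the summands have structure on many scales.
\end{rmk}

\section{Entropy Inequalities}
\label{sec:ent}

We now drop the assumptions that $X$ is stable and takes finitely many values.

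\begin{prop}[{\sc Entropy of dependent sums}]\label{prop:ent}
Let $X$ have finite second moments and $\TC<\infty$. If $0<\eps\le1/2$ and
\eqref{lam} holds, then
\begin{equation}\label{ent}
h(T)\ge\sum_s\bs\ls\Big[h(T_s)-\frac d2\log\ls\Big]+\frac d2\log(1-\eps)
-\frac{K}{2\eps}\,\Gamma .
\end{equation}
\end{prop}

\begin{IEEEproof}
Suppose first that $X$ takes values in a finite product set. Let $\eta$, $\ms$,
$Y$ and $Y_s$ be as in Section~\ref{sec:fii}, and put
$A=49n^2/(\omega\eta)=2205\,n^5/(\omega^2\eps)$. For an arbitrary law $Q$ of $X$
on this finite set, define
\[
\Phi_\tau(Q)=h(Y)-\sum_s\bs\ls h(Y_s)+b\sum_s\bs I(Y_s;X_{s^c})+A\,\Lambda .
\]
This is jointly continuous in $(\tau,Q)$. Hence $V(\tau)=\min_Q\Phi_\tau(Q)$ is
attained and is continuous on $(0,\infty)$.

\emph{A minimizer is stable.} Let $Q$ be a minimizer, let $\phi$ have mean zero
under $Q$, and consider the laws $(1+t\phi)Q$ for small real $t$. If $U$ is any
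function of $(X,B)$, its law is multiplied by $1+tE[\phi\mid U]$. So for each
discrete, differential or mixed entropy occurring in $\Phi_\tau$, the second
derivative at $t=0$ is $-\nm{E[\phi\mid U]}^2$, a number in $[-\nm\phi^2,0]$.
Because
\[
\Lambda=\sum_s\bs H(X_s)-(1-\delta)H(X)-\delta\sum_iH(X_i),
\]
the second derivative of $\Lambda$ is exactly $q(\phi)$. Among the other
entropies, those with a negative sign are the $h(Y_s)$, of total weight 1, and
the joint entropies of $(Y_s,X_{s^c})$, of total weight at most $bn$. Minimality
therefore gives
\[
0\le A\,q(\phi)+(1+bn)\nm\phi^2 .
\]
As $1+bn\le49n^2/\omega=A\eta$, the minimizer is $\eta$-stable.

\emph{The minimum decreases.} The de Bruijn identity \cite{Sta59} states that
$\frac{d}{dt}h(U+B_t)=\frac12J(U+B_t)$ for $U$ independent of $B$. We use it
unconditionally and conditionally on $X_{s^c}$, and note that $\Lambda$ does not
depend on $\tau$. It shows that $2\,\partial_\tau\Phi_\tau(Q)$ is the left side
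of \eqref{fii} minus the right side. By Proposition~\ref{prop:fii}, this is
nonpositive at a minimizer $Q_\tau$. Since $V(\sigma)\le\Phi_\sigma(Q_\tau)$,
with equality at $\sigma=\tau$, the upper right Dini derivative of $V$ is
nonpositive everywhere. A continuous function with this property is
nonincreasing.

\emph{The Gaussian limit.} The last two terms of $\Phi_\tau$ are nonnegative, by
Lemma~\ref{lem:gap}. Uniformly in $Q$, we have
$h(Y)\ge\frac d2\log(2\pi e\tau)$ and
$h(Y_s)\le\frac d2\log\big(2\pi e(\ms\tau+R^2)\big)$, where $R$ bounds all the
$|T_s|$. Letting $\tau\to\infty$ and using the monotonicity of $V$, we conclude
that for every $\tau$ and every $Q$,
\[
\Phi_\tau(Q)\ge-\frac d2\sum_s\bs\ls\log\ms .
\]
By data processing and Lemma~\ref{lem:gap}, the last two terms of $\Phi_\tau$
add up to at most $(bn/\omega+A)\Gamma\le K\Gamma/(2\eps)$. Hence
\begin{equation}\label{smooth}
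h(Y)\ge\sum_s\bs\ls\Big[h(Y_s)-\frac d2\log\ms\Big]-\frac K{2\eps}\,\Gamma .
\end{equation}
Fact~\ref{f:approx} in the Appendix extends \eqref{smooth} to general $X$ and
allows us to let $\tau\to0$. Since $\ms=\ls/(1-\eps)$, the result is
\eqref{ent}.
\end{IEEEproof}

\section{Entropy Power Inequalities}
\label{sec:epi}

We shall also use the elementary bound
\begin{equation}\label{crude}
h(T)\ge h(T\mid X_{s^c})=h(T_s\mid X_{s^c})\ge h(T_s)-I(X_s;X_{s^c}).
\end{equation}
(To avoid infinite terms, add $B_\tau$ to both sums and let $\tau\to0$.)

\begin{thm}\label{thm:gamma}
Let $\cC$ be discriminating, let $\beta$ be a fractional partition with positive
weights, and let $K$ be given by \eqref{consts}. Suppose that $X$ has finite
second moments, that $\TC<\infty$, and that each $h(T_s)$, $s\in\cC$, is finite.
Then for every $\eps\in(0,1)$,
\begin{equation}\label{epi}
\cN(T)\ge(1-\eps)\exp\Big\{-\frac{2K\Gamma}{\eps d}\Big\}\sum_s\bs\cN(T_s).
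\end{equation}
Consequently, for all positive $\ls$ with $\sum_s\bs\ls=1$,
\begin{equation}\label{linear}
h(T)\ge\sum_s\bs\ls\Big[h(T_s)-\frac d2\log\ls\Big]+\frac d2\log(1-\eps)
-\frac K\eps\,\Gamma .
\end{equation}
\end{thm}

\begin{IEEEproof}
Let $\eps\le1/2$. Put $\bar\cN=\sum_s\bs\cN(T_s)$ and $\ls=\cN(T_s)/\bar\cN$. If
all $\ls\le1-\eps$, then \eqref{ent} is \eqref{epi} with $K/2$ in place of $K$.
Otherwise $\cN(T_s)>(1-\eps)\bar\cN$ for some $s$. The same conclusion then
follows from \eqref{crude} and $I(X_s;X_{s^c})\le\Gamma/\omega$, which holds by
Lemma~\ref{lem:gap} and Fact~\ref{f:approx}. For $\eps>1/2$, the bound just
proved at $\eps=1/2$ implies \eqref{epi}. Finally, for arbitrary weights $\ls$,
Jensen's inequality gives $\log\bar\cN\ge\sum_s\bs\ls\log(\cN(T_s)/\ls)$, and
\eqref{linear} follows.
\end{IEEEproof}

We can now remove all conditions on the collection.

\begin{thm}[{\sc Subset sums without independence}]\label{thm:main}
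For every $n$ there is a constant $c_n$ such that \eqref{main} holds in every
dimension $d$, for every fractional packing $\beta$ and all jointly distributed
random vectors $X_1,\ldots,X_n$ with finite second moments.
\end{thm}

\begin{IEEEproof}
We may assume that $\TC<\infty$. Adding small independent normals to the $X_i$
does not increase $\TC$, so by Fact~\ref{f:approx} we may also assume that all
$h(T_s)$ are finite. Adding weight to singletons turns a fractional packing into
a fractional partition and can only increase the right side of \eqref{main}.
That side is linear in $\beta$. It is thus enough to treat the finitely many
extreme points of the polytope of fractional partitions of $[n]$, each with its
own constant.

Fix such a $\beta$ and let $\cC$ be its support. Group together the indices that
lie in exactly the same members of $\cC$, and replace the vectors in each group
by their sum. This does not change $T$ or any $T_s$, and it does not increase
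$\TC$. If one group remains, the claim is trivial. Otherwise the new collection
is discriminating, because the sets containing $i$ and the sets containing $j$
have the same total weight.

Let $x=\TC/d$. If $0<x\le1/4$, take $\eps=\sqrt x$ in \eqref{epi}. Since
$\Gamma\le\TC$ and $1-\eps\ge e^{-2\eps}$, the factor there is at least
$\exp\{-(2K+2)\sqrt x\}$. If $x=0$, let $\eps\to0$. If $x>1/4$, then
\eqref{crude} gives
\[
\cN(T)\ge e^{-2x}\max_s\cN(T_s)\ge\frac{e^{-2x}}{n}\sum_s\bs\cN(T_s),
\]
and $1/n\ge\exp\{-2\sqrt x\log n\}$.
\end{IEEEproof}

\begin{rmk}\label{rmk:opt}
Both terms in the exponent of \eqref{main} have the right order. Let $\cC$
consist of all sets of size $k<n$, with $\bs=1/\binom{n-1}{k-1}$. Let the $X_i$
be jointly normal with identity covariances and with cross-covariances $-\rho$
times the identity, where $0<\rho<1/(n-1)$. Then
\[
\frac{\cN(T)}{\sum_s\bs\cN(T_s)}=\frac{1-(n-1)\rho}{1-(k-1)\rho},\qquad
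e^{-2\TC/d}=\big(1-(n-1)\rho\big)(1+\rho)^{n-1}.
\]
As $\rho\to0$, the ratio is $1-(n-k)\rho+O(\rho^2)$, while
$\TC/d\sim n(n-1)\rho^2/4$. As $\rho\to1/(n-1)$, we have $\TC\to\infty$, and the
ratio stays within constant factors of $e^{-2\TC/d}$.
\end{rmk}

\section{R\'enyi Entropies of Independent Sums}
\label{sec:renyi}

For a random vector $U$ with density $f$ and $p>1$, let
$h_p(U)=-p'\log\nm f_p$ and $\cN_p(U)=e^{2h_p(U)/d}$. If $\nu$ is another
density for which the terms are finite, direct computation gives
\begin{equation}\label{dual}
D(\nu\|f)+\frac1{p'}h(\nu)=-\log\nm f_p
+\frac1p\,D\big(\nu\,\big\|\,f^p/\nm f_p^p\big).
\end{equation}
Through this identity, an inequality for dependent summands yields R\'enyi
inequalities for independent ones. The argument is the duality of
\cite{CC09,CL10}.

\begin{thm}\label{thm:renyi}
Let $\cC$, $\beta$ and $K$ be as in Theorem~\ref{thm:gamma}, and let the $X_i$
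be independent with densities $f_i$. For every $r\in(1,\infty)$,
\begin{equation}\label{repi}
\cN_r(T)\ge\Big(1-\frac K{r'}\Big)\sum_s\bs\cN_r(T_s).
\end{equation}
If $r'\ge2K$, and the exponents $p_s>1$ satisfy $\sum_s\bs/p_s'=1/r'$, then
\begin{equation}\label{young}
\nm{f_{[n]}}_r\le e^{2Kd/r'^2}\,C_r^{-d}
\prod_s\big(C_{p_s}^d\nm{f_s}_{p_s}\big)^{\bs}.
\end{equation}
\end{thm}

\begin{IEEEproof}
Write $\theta=1/r'$. We may assume that $K\theta<1$. By truncation and monotone
convergence, we may also assume that the $f_i$ are bounded and compactly
supported. Take positive $\ls$ with $\sum_s\bs\ls=1$, and let
$\theta_s=1/p_s'=\ls\theta$; note that $\theta_s\le\theta/\omega<1$.

Let $P$ be the product law of $X$. Let $Q$ be the law whose density with respect
to $P$ is proportional to $f_{[n]}(x_1+\cdots+x_n)^{r-1}$. We indicate
quantities computed under $Q$ by a superscript; all of them are finite. Under
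$Q$, the sum $T$ has density proportional to $f_{[n]}^r$. So \eqref{dual} and
data processing give
\[
\theta h_r(T)=D(Q\|P)+\theta h^Q(T),\qquad
\theta_sh_{p_s}(T_s)\le D(Q_{X_s}\|P_{X_s})+\theta_sh^Q(T_s).
\]
Since $P$ is a product and $\beta$ is a fractional partition,
\[
D(Q\|P)-\sum_s\bs D(Q_{X_s}\|P_{X_s})=\Gamma^Q .
\]
Apply \eqref{linear} under $Q$ with $\eps=K\theta$, and multiply by $\theta$.
The terms $\Gamma^Q$ cancel, leaving
\begin{equation}\label{rlin}
h_r(T)\ge\sum_s\bs\ls\Big[h_{p_s}(T_s)-\frac d2\log\ls\Big]
+\frac d2\log(1-K\theta).
\end{equation}

To obtain \eqref{repi}, choose $\ls$ proportional to $\cN_r(T_s)$. If all
$\ls\le1$, then $p_s\le r$, so $h_{p_s}\ge h_r$ and \eqref{rlin} gives the
claim. If some $\ls>1$, the claim follows from $\cN_r(T)\ge\cN_r(T_s)$.

For \eqref{young}, note that
$2\log C_r=\theta\log\theta-(1-\theta)\log(1-\theta)$. For $0\le x<1$ we have
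$-x\le(1-x)\log(1-x)\le-x+x^2$. Hence
\[
2\log C_r-2\sum_s\bs\log C_{p_s}
\le-\theta\sum_s\bs\ls\log\ls+\sum_s\bs\theta_s^2 ,
\]
and the last sum is at most $\theta^2/\omega\le K\theta^2$. Now multiply
\eqref{rlin} by $\theta$, and use $\log(1-K\theta)\ge-2K\theta$ for
$K\theta\le1/2$.
\end{IEEEproof}

\begin{rmk}
Collections that are not discriminating are covered by grouping indices as in
Theorem~\ref{thm:main}. For singletons, R\'enyi entropy power inequalities with
better constants are due to Bobkov and Chistyakov \cite{BC15}. The point of
\eqref{repi} is that the sets may overlap while the constant still tends to 1 as
$r\to1$. Similarly, the constant in \eqref{bmw} has a logarithm of order
$d(r-1)$, so the extra factor in \eqref{young} is of lower order.
\end{rmk}

\section{The Range of Exponents}
\label{sec:range}

Theorem~\ref{thm:renyi} concerns $r$ near 1. For the leave-one-out sets we can
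describe the whole range, provided that we do not insist on the best constant.

\begin{thm}\label{thm:range}
Let $n\ge3$, and let $p,r\in(1,\infty)$ satisfy $n/p'=(n-1)/r'$. If $p\le2$,
then all probability densities $f_1,\ldots,f_n$ on $\R^d$ satisfy
\begin{equation}\label{loo}
\nm{f_{[n]}}_r\le\prod_{j=1}^n\nm{f_{[n]\setminus j}}_p^{1/(n-1)} .
\end{equation}
If $p>2$, then \eqref{loo} fails in every dimension, even with an arbitrary
constant on the right. In particular, \eqref{bmw} is false for $n=3$ and $r>4$.
\end{thm}

The new positive case is $r<2$, which we treat on a discrete abelian group. Let
$\theta=1/r'\le1/2$. All random variables and mass functions in the next lemma
have finite support. For a mass function $f$ and a pair $(W,V)$ with $V$ in the
support of $f$, put
\[
c_f(W,V)=D(P_V\|f)+I(W;V)+\theta\,[H(W+V)-H(W)].
\]
Let $c_f(W)$ be the minimum of this over all conditional laws of $V$ given $W$.
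The following is a R\'enyi counterpart of the entropic sumset inequalities of
\cite{KV83,Ruz09,Tao10}. As in \cite{Tao10}, the proof uses conditionally
independent copies.

\begin{lem}\label{lem:cost}
For mass functions $f$ and $g$,
\begin{enumerate}
\item[(a)] $-\log\nm f_r\le c_f(W)+\theta H(W)$;
\item[(b)] $c_{f*g}(W)\le c_f(W,V)+c_g(W+V)$;
\item[(c)] $c_f(W+V)\le c_f(W,V)$;
\item[(d)] $c_{f*g}(W)\le c_f(W)+c_g(W)$.
\end{enumerate}
\end{lem}

\begin{IEEEproof}
The first two terms of $c_f(W,V)$ form the conditional relative entropy of $V$
given $W$ with respect to $f$. For (a), apply the discrete version of
\eqref{dual} to the law of $V$ given $W$, and use $H(V|W)\le H(W+V)$. For (b),
draw $V'$ optimally given $W+V$, and apply the chain rule and data processing to
pass from $(V,V')$ to $V+V'$.

Now let $V,V'$ be conditionally independent given $W$. Write $S=W+V$, $S'=W+V'$,
$Z=W+V+V'$, and
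\[
\alpha=I(W;V'\mid S)=I(W;V')-I(S;V'),\qquad \alpha'=I(W;V\mid S').
\]
Then
\begin{align*}
H(Z)&=H(S)+H(V')-I(W;V')+\alpha-H(V'\mid Z),\\
H(V'\mid Z)&\ge H(V'\mid S',V)=H(V'\mid S')-\alpha'\\
&=H(W)+H(V')-I(W;V')-H(S')-\alpha' .
\end{align*}
Thus $H(Z)-H(S)\le H(S')-H(W)+\alpha+\alpha'$, which gives
\[
c_g(S,V')\le c_g(W,V')-\alpha+\theta(\alpha+\alpha').
\]
Since $\theta\le1/2$, we get $c_g(S)\le c_g(W,V')$ whenever $\alpha\ge\alpha'$.
If $(W,V')$ has the same law as $(W,V)$, then $\alpha=\alpha'$, and this proves
(c). For (d), take $V$ and $V'$ optimal for $f$ and $g$. By symmetry we may
assume that $\alpha\ge\alpha'$, and then (b) completes the proof.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:range}]
If $p\le2\le r$, then \eqref{bmw} holds by \cite{BMW11}. Its constant is at most
1 in this range, so \eqref{loo} follows.

Suppose that $r\le2$, and first let the $f_i$ be finitely supported mass
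functions on $\Z^d$. Let $X$ have the tilted law $Q$ from the proof of
Theorem~\ref{thm:renyi}. Write
\[
W_j=T-X_j,\quad \gamma_j=c_{f_j}(W_j,X_j),\quad L=-\log\nm{f_{[n]}}_r,\quad
L_j=-\log\nm{f_{[n]\setminus j}}_p .
\]
We have $L=D(Q\|P)+\theta H(T)$. Also $1/p'=\theta-\theta/n$, so \eqref{dual},
the chain rule and data processing give
\begin{equation}\label{Lj}
L-L_j\ge\gamma_j+\frac\theta nH(W_j).
\end{equation}
By Lemma~\ref{lem:cost}(c), $c_{f_i}(T)\le\gamma_i$ for every $i$. Parts (b) and
(d) then give $c_{f_{[n]}}(W_j)\le\sum_i\gamma_i$, and part (a) gives
$L\le\sum_i\gamma_i+\theta H(W_j)$. Averaging over $j$ and using \eqref{Lj}, we
find that $L\le\sum_j(L-L_j)$. This is \eqref{loo} on $\Z^d$.

Both sides of \eqref{loo} are homogeneous of degree one in each $f_i$, so
normalization is immaterial. For continuous compactly supported $f_i$ on $\R^d$,
apply the discrete inequality to their restrictions to $t\Z^d$. Multiply both
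sides by $t^{d(n-\theta)}$ and let $t\to0$; the Riemann sums converge to the two
sides of \eqref{loo}. Bounded compactly supported functions follow by
approximation in $L^1\cap L^r$, and general densities by monotone convergence.

Finally, let $p>2$. We use the configuration familiar from the trace of a
product of matrices. Let $v_{i,a}$, for $i\in\Z/n\Z$ and $a\in[m]$, be a basis
of $\Z^{nm}$. Let $u_i$ be the indicator of
\[
\{v_{i,a}-v_{i+1,a'}:\ a,a'\in[m]\}.
\]
The convolution of all the $u_i$ has the value $m^n$ at 0, so its $\ell^r$ norm
is at least $m^n$. The convolution of any $n-1$ of them is a tensor product over
the $n$ blocks of coordinates. Two factors are indicators of $m$ points. Each of
the other $n-2$ factors equals $m$ at one point and 1 at $m(m-1)$ points. Its
$\ell^p$ norm is therefore
\[
\big[m^2(m^p+m(m-1))^{n-2}\big]^{1/p}=O(m^{n-2+2/p}).
\]
Since $2/p<1$, the right side of \eqref{loo} is $o(m^n)$ as $m\to\infty$.

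All these functions are supported in $\{-1,0,1\}^{nm}$, on which base 3
expansion defines an injective additive map into $\Z\subset\R^d$. Place a
translate of the indicator of $[0,1/n]^d$ at the image of each point in the
support of $u_i$. In each convolution, the bumps at distinct points are
essentially disjoint. So every norm is multiplied by a factor independent of
$m$, and the counterexample carries over to $\R^d$.
\end{IEEEproof}

\section{Concluding Remarks}
\label{sec:concl}

The subset sum entropy power inequality does not need independence. It holds for
every joint law, with a correction that depends only on the total correlation
per dimension and has the optimal order. The variance drop lemma is needed only
at the minimizers of a penalized problem, where an approximate version holds
automatically.

The statement one would most like to have is \eqref{bmw}, with its exact
constant, for $1<r<2$ and all $p_s\le2$. We have not proved it.
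Theorem~\ref{thm:range} shows that the restriction on the $p_s$ cannot simply be
dropped, and establishes the inequality with constant 1 for leave-one-out sets
with a common exponent. Theorem~\ref{thm:renyi} gives the constant to first
order at $r=1$ for general collections. Our argument loses at second order
because it spends part of the dependence penalty to obtain the term
$-\delta\nm\xi^2$ in \eqref{vd1}, and because it absorbs the remaining errors
with extra noise. For the same reasons, it does not identify the best constant
$c_n$ in \eqref{main}.

\appendices
\section{Approximation}

\begin{fact}\label{f:approx}
Let $U$ and $X$ have finite second moments and be independent of $B$.
\begin{enumerate}
\item[(a)] $h(U+B_\tau)\to h(U)$ as $\tau\to0$.
\item[(b)] If $\TC(X)<\infty$, there are finitely valued $X^{(k)}$ for which
$\Gamma$, $I(X_s;X_{s^c})$ and $h(T_s+B_\tau)$ converge to their values for $X$,
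for every $s\subset[n]$ and $\tau>0$.
\end{enumerate}
\end{fact}

\begin{IEEEproof}
If $\gamma$ is the standard normal law, then
$h(U)=\frac d2\log2\pi+\frac12E|U|^2-D(P_U\|\gamma)$. Relative entropy is weakly
lower semicontinuous, so $h$ is upper semicontinuous under $L^2$ convergence.
Together with $h(U+B_\tau)\ge h(U)$, this gives (a).

For (b), round each coordinate of each $X_i$ toward zero to a multiple of
$2^{-k}$, and clip it to $[-k,k]$. The associated partitions are nested and
generate the Borel sets. Hence each total correlation and each mutual
information increases to its value for $X$, which is finite. By \eqref{gamma},
$\Gamma$ converges. Also $X^{(k)}\to X$ in $L^2$. The entropy $h(T_s+B_\tau)$ is
upper semicontinuous along this sequence, as above. It is lower semicontinuous
because it equals $h(B_\tau)+I(T_s;T_s+B_\tau)$.
\end{IEEEproof}

\end{document}
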